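\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\risk}{\operatorname{Risk}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of the detection boundary\\ for sparse binary regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Pillai and Lin found the sharp detection boundary for sparse binary regression with weakly correlated binary designs, and showed that a Higher Criticism Test attains it. We give a short, elementary proof of this theorem. The lower bound follows from Jensen's inequality and one moment, of order between one and two, of the likelihood ratio of a single coin toss. The upper bound follows from Chebyshev's inequality and a change of measure. No truncation, Gaussian coupling or large deviation theorem is used. The inequality behind the lower bound also covers the dense regime and designs that are too sparse for detection. Our assumptions on the link function and the design are weaker than the original ones.
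\end{abstract}

\section{Introduction}

Deciding whether any of a large number of covariates affects a response is a basic problem of high-dimensional inference. Its difficulty is described by the detection boundary, the signal strength at which consistent testing becomes possible. Suppose that $p^{1-\alpha}$ out of $p$ Gaussian means equal $\sqrt{2\tau\log p}$ and the others vanish. By the work of \citet{Ingster} and \citet{DJ}, the boundary is $\tau=\rho(\alpha)$, where
\begin{equation}\label{rho}
\rho(\alpha)=\begin{cases}\alpha-\frac12, & \frac12<\alpha<\frac34,\\[2pt] (1-\sqrt{1-\alpha})^2, & \frac34\le\alpha\le1.\end{cases}
\end{equation}
\citet{ITV} and \citet{ACP} extended this to Gaussian linear regression.

Motivated by rare variant association studies, \citet{MPL}, henceforth MPL, treated binary responses with sparse binary designs. They found a boundary with two components. Let $\alpha>\frac12$, and suppose each covariate occurs in about $r$ subjects. If $r\ll\log p$, even arbitrarily strong signals are undetectable. If $r\gg\log p$, the curve \eqref{rho} reappears, scaled by the Fisher information, and Higher Criticism attains it. The sharp boundary is their main theorem, Theorem~7.4, which contains their Theorems~6.8 and~6.10 on balanced designs. Their analysis is built on the second moment of the integrated likelihood ratio and uses the strong embedding of \citet{KMT}.

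In this paper we give a simpler proof of that theorem, for the same designs, alternatives and test (Theorems~\ref{thm:lower} and~\ref{thm:upper} below). There are three simplifications.

First, we bound a relative entropy in place of a second moment. The plain second moment misses the boundary when $\alpha>\frac34$, and the usual remedy, due to \citet{Ingster}, is to truncate the likelihood ratio and estimate two truncated moments. Here Jensen's inequality reduces the problem to one column, and then to the untruncated moment $\frac12\{(1+\delta)^q+(1-\delta)^q\}$. Optimizing over $q\in(1,2]$ produces both branches of \eqref{rho}. The lower bound involves no tail probability at all.

Second, the nonorthogonal rows of the design are removed by the triangle inequality before any mixture is analyzed. They would be uninformative even if the alternative were revealed.

Third, Higher Criticism needs only Hoeffding's inequality under the null and a lower bound of logarithmic accuracy under the alternative. The latter takes a few lines, uniformly in the column sizes and the signal sizes.

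To place the argument in the literature, the closest alternative route is the Hellinger distance method of \citet{CW}; see also \citet{Kotekal} and \citet{Kipnis} for general theories of sparse mixtures, the latter including binomial experiments. These take as input the asymptotics of the log-likelihood ratio at null quantiles, a large deviation principle, or moderate deviation estimates. To deduce the theorem of MPL from them, one must verify that input and then deal with the nonorthogonal rows, the worst-case alternative and the discretized statistic. Our proof needs neither the input nor the general theorems.

The tools themselves are known. The Jensen step, followed by $\log(1+x)\le x^s/s$, is the soft covering argument of information theory; see \citet{Hayashi06,Hayashi11} and \citet{HK}. The prior with one signal in each block is used in covert communication under the name of pulse-position modulation \citep{TB}. \citet{Takeuchi} applies Jensen's inequality to the coordinates off the support, followed by truncation, in sparse Gaussian estimation. The change of measure is the classical one for large deviation lower bounds, and the threshold at which we evaluate Higher Criticism goes back to \citet{DJ}. Our contribution is to show that these tools give the sharp theorem directly.

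Sections~\ref{sec:prelim}--\ref{sec:tests} describe the model, the designs and the tests. Section~\ref{sec:boundary} states the results, including the companion results on the dense regime and on nondetectability (MPL, Theorems~7.1 and~7.2). Section~\ref{sec:disc} is a short discussion. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\bX$ be a fixed $n\times p$ matrix with rows $\bx_i^t$. We observe independent $y_1,\dots,y_n\in\{0,1\}$ with
\[
\PP_\bb(y_i=1)=\theta(\bx_i^t\bb),
\]
where $\theta$ is a distribution function satisfying $\theta(z)+\theta(-z)=1$. Fix $\alpha\in(0,1]$ and put $k=\lceil p^{1-\alpha}\rceil$. Let $\Theta_k^A$ consist of the vectors with at least $k$ nonzero coordinates, all of absolute value at least $A$. The risk of a test $\T$ of $\bb=0$ against $\bb\in\Theta_k^A$ is
\[
\risk(\T)=\PP_0(\T=1)+\sup_{\bb\in\Theta_k^A}\PP_\bb(\T=0).
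\]
A sequence of tests is \emph{asymptotically powerful} if its risk tends to $0$ as $p\to\infty$, and \emph{asymptotically powerless} if the lower limit of its risk is at least $1$.

We work with the signs $\xi_i=2y_i-1$. Their means are $\psi(\bx_i^t\bb)$, where $\psi=2\theta-1$ is odd and nondecreasing. Our only smoothness assumption is
\begin{equation}\label{link}
\theta \text{ is differentiable at } 0 \text{ and } \theta'(0)>0.
\end{equation}
For the sharp boundary MPL assume two continuous derivatives near $0$, and positivity is implicit in their formula, which divides by $\theta'(0)$. Under \eqref{link} there are constants $c,C>0$ with
\begin{equation}\label{psi}
c\min(|z|,1)\le|\psi(z)|\le C|z|\qquad\text{for all } z.
\end{equation}

\subsection{Notation and standard inequalities}

We write $a_p\ll b_p$ if $a_p/b_p\to0$ and $a_p\sim b_p$ if $a_p/b_p\to1$. For laws $P,P'$ on a finite set, $\TV(P,P')=\max_E|P(E)-P'(E)|$ and $K(P,P')=\sum P\log(P/P')$, with $0\log0=0$. Relative entropy is additive over products, and for every event $E$,
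\begin{equation}\label{KL}
\TV(P,P')\le\sqrt{K(P,P')},\qquad P(E)\log\frac1{P'(E)}\le K(P,P')+\log2 .
\end{equation}
These are weak forms of Pinsker's inequality and of the data processing inequality \citep{CT}. The relative entropy between two random signs with means $x$ and $z$ is
$d(x,z)=\frac{1+x}2\log\frac{1+x}{1+z}+\frac{1-x}2\log\frac{1-x}{1-z}$. It satisfies
\begin{equation}\label{coin}
d(x,0)\le x^2,\qquad d(x,z)\le\frac{(x-z)^2}{2\{1-\max(x^2,z^2)\}} .
\end{equation}
The first bound follows from $\log(1+x)\le x$. The second is Taylor's formula, since $d$ and $\partial_xd$ vanish at $x=z$ and $\partial_x^2d=1/(1-x^2)$. Finally, a sum of $r$ independent fair signs exceeds $u\sqrt r$ in absolute value with probability at most $2e^{-u^2/2}$ \citep{Hoeffding}.

\section{Design matrices}\label{sec:design}

Throughout, $\bX$ has entries in $\{0,1\}$. Let $\Omega_j$ be the set of rows whose only nonzero entry is in column $j$, and put
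\[
r_j=|\Omega_j|,\qquad r_*=\min_jr_j,\qquad r^*=\max_jr_j .
\]
The remaining $n_*$ rows form a matrix $\bG$, the nonorthogonal part of the design. Let $g$ be the total number of ones in $\bG$.

\begin{defn}[MPL]\label{def:wc}
The design is \emph{weakly correlated} with parameter $\gamma=\gamma_p$ if every row has at most $Q=Q_p$ ones and $n_*Q^2/r^*\ll\gamma$. It is an \emph{ANOVA$(r)$ design} if $n_*=0$ and every $r_j$ equals $r$.
\end{defn}

MPL take $\gamma=\log p$ when $\alpha>\frac12$ and $\gamma=p^{1/2-\alpha}$ when $\alpha\le\frac12$. We use only the consequence
\begin{equation}\label{g}
g\le n_*Q\ll r^*\gamma ,
\end{equation}
and therefore state our hypotheses in terms of $g$.

\section{Tests}\label{sec:tests}

Both tests of MPL are functions of the independent statistics
\[
U_j=\frac1{\sqrt{r_j}}\sum_{i\in\Omega_j}\xi_i,\qquad j=1,\dots,p .
\]

\subsection{The Generalized Likelihood Ratio Test}
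The GLRT with cutoff $\lambda_p$ rejects when $\sum_jU_j^2>p+\lambda_p\sqrt{2p}$.

\subsection{The Higher Criticism Test}
Let $N(u)=\#\{j:|U_j|>u\}$ and fix $\varepsilon>0$. The test rejects when
\begin{equation}\label{HC}
\max_{u\in[1,\sqrt{3\log p}\,]\cap\mathbb N}\ \frac{N(u)-\EE_0N(u)}{\sqrt{\Var_0N(u)}}>(1+\varepsilon)\log p .
\end{equation}
The denominators are positive as soon as $r_*>3\log p$.

\section{Detection boundary and asymptotic analysis}\label{sec:boundary}

All our lower bounds come from one finite sample inequality. Put
\[
\delta=\psi(A),\qquad h_q(\delta)=\frac{(1+\delta)^q+(1-\delta)^q}2 .
\]

\begin{prop}\label{prop}
Let $m$ be a positive integer and $J$ a set of $km$ columns. Every test satisfies $\risk(\T)\ge1-\sqrt{K_1}-\sqrt{K_2}$, where the numbers $K_1,K_2\ge0$ have the following properties:
\begin{align}
K_1&\le\frac{k\,h_q(\delta)^{r^*}}{(q-1)\,m^{q-1}}\qquad\text{for every } q\in(1,2],\label{K1q}\\
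K_1&\le\frac km\{\cosh(r^*\delta^2)-1\},\label{K1c}\\
K_2&\le C^2A^2g/m\qquad\text{under \eqref{link}}.\label{K2}
\end{align}
If $\bG$ vanishes on the columns in $J$, then $K_2=0$ for every link $\theta$.
\end{prop}

Here $K_1$ measures the information in the orthogonal rows and $K_2$ the information in $\bG$.

\subsection{Dense regime $(\alpha\le\frac12)$}

\begin{theorem}\label{thm:dense}
Assume \eqref{link}, $\alpha\le\frac12$ and $r_*\ge2$.
\begin{enumerate}
\item If $A^2\ll\sqrt p/(kr^*)$ and $g=O(r^*\sqrt p)$, all tests are asymptotically powerless.
\item If $\min(A^2,1)\gg\sqrt p/(kr_*)$, the GLRT is asymptotically powerful when $\lambda_p\to\infty$ slowly enough.
\end{enumerate}
\end{theorem}

\begin{rem}
By \eqref{g}, part 1 covers the designs in Theorem~7.1 of MPL. Part 2 is printed there with $A^2$ in place of $\min(A^2,1)$. The two conditions agree if $\alpha<\frac12$ or $r_*\to\infty$. In the remaining case a correction is needed. Indeed, for ANOVA$(2)$ and $\alpha=\frac12$, \eqref{K1c} with $m=\lfloor p/k\rfloor$ shows that $K_1$ is bounded, however large $A$ is. In this design $K_1$ is the relative entropy of a mixture of alternatives with respect to the null, so the second inequality in \eqref{KL} rules out any asymptotically powerful test.
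\end{rem}

\subsection{Sparse regime $(\alpha>\frac12)$}

We begin with the component of the boundary that depends only on the design. It requires no smoothness of $\theta$.

\begin{theorem}\label{thm:small}
Let $\alpha>\frac12$, and suppose that at least half of the columns of $\bG$ are zero. If $2^{r^*}\ll p^{2\alpha-1}$, all tests are asymptotically powerless, for any sequence $A=A_p$.
\end{theorem}

This contains Theorem~7.2 of MPL, in which $r^*\ll\log p$ and $\bG$ has $o(p)$ nonzero columns. We turn to the main theorem, whose boundary is
\[
\rho^*_{\mathrm{binary}}(\alpha)=\frac{\rho(\alpha)}{4\theta'(0)^2}.
\]

\subsubsection{Lower bound}

\begin{theorem}\label{thm:lower}
Assume \eqref{link}, $\frac12<\alpha\le1$, $r^*\gg\log p$ and $g\ll r^*p^\alpha/\log p$. Let $A=\sqrt{2t\log(p)/r^*}$. If $0<t<\rho^*_{\mathrm{binary}}(\alpha)$, all tests are asymptotically powerless.
\end{theorem}

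\subsubsection{Upper bound}

\begin{theorem}\label{thm:upper}
Assume \eqref{link}, $\frac12<\alpha\le1$ and $r_*\gg\log p$. Let $A=\sqrt{2t\log(p)/r_*}$. If $t>\rho^*_{\mathrm{binary}}(\alpha)$, the Higher Criticism Test \eqref{HC} is asymptotically powerful.
\end{theorem}

\begin{rem}
Theorem~7.4 of MPL assumes $r_*\gg\log p$ and weak correlation with $\gamma=\log p$, so that $g\ll r^*\log p$. It therefore follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}, which allow $\bG$ to have more ones by a factor $p^\alpha/\log^2p$.
\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop} bounds the Bayes risk for a prior with exactly $k$ nonzero coordinates, each equal to $\pm A$. So the theorems also hold when the alternative has exactly $k$ signals. Taking an ANOVA$(r)$ design and the uniform distribution on $[-\frac12,\frac12]$ for $\theta$ then gives the binomial versions in MPL, with boundary $\rho(\alpha)/4$. Moreover, the estimates for Theorem~\ref{thm:lower} and part 1 of Theorem~\ref{thm:dense} hold for every permutation of the coordinates of our prior. Averaging over permutations gives the same lower bounds for the uniform prior on signed $k$-subsets used by MPL.
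\end{rem}

\section{Discussion}\label{sec:disc}

The proof explains the shape of \eqref{rho}. With $\tau=4\theta'(0)^2t$, the moment of order $q$ rules out detection when $\alpha>1/q+(q-1)\tau$. The right side is smallest at $q=\tau^{-1/2}$, but \eqref{K1q} is available only for $q\le2$. This constraint is active exactly when $\tau<\frac14$, which accounts for the change of formula at $\alpha=\frac34$. The same exponent governs the upper bound, where the useful threshold is $q$ times the standardized signal.

The Jensen step uses only independence between columns. For Gaussian means of size $\mu$, for example, the factor $h_q(\delta)^{r^*}$ becomes $e^{q(q-1)\mu^2/2}$, and one recovers the lower bound of \citet{Ingster}.

MPL also prove separate results on nonbinary designs, on the identity design and on the Max Test. We neither use nor revisit those.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop}}

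Split $J$ into $k$ blocks of size $m$. Independently in each block, choose one column uniformly and give it the coefficient $\pm A$ with a fair sign. Set all other coefficients to zero, and call this prior $\pi$. Factor $\PP_\bb=\PP_\bb^\circ\otimes\PP_\bb^\bG$ according to the rows outside and inside $\bG$, and define
\[
\bar\PP^\circ=\EE_\pi\PP^\circ_\bb,\qquad K_1=K(\bar\PP^\circ,\PP_0^\circ),\qquad K_2=\EE_\pi K(\PP_\bb^\bG,\PP_0^\bG).
\]
Apply the triangle inequality through $\bar\PP^\circ\otimes\PP_0^\bG$, then the convexity of $\TV$, and then \eqref{KL} with the concavity of the square root. This gives
\[
1-\risk(\T)\le\TV(\EE_\pi\PP_\bb,\PP_0)\le\TV(\bar\PP^\circ,\PP_0^\circ)+\EE_\pi\TV(\PP_\bb^\bG,\PP_0^\bG)\le\sqrt{K_1}+\sqrt{K_2}.
\]

\emph{The rows of $\bG$.} Under $\pi$ the $\beta_j$ are centered and uncorrelated, with variance at most $A^2/m$. By \eqref{coin} and \eqref{psi},
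\[
K_2\le C^2\sum_{i\text{ a row of }\bG}\EE_\pi(\bx_i^t\bb)^2\le C^2A^2g/m .
\]
If $\bG$ vanishes on $J$, then $\PP_\bb^\bG=\PP_0^\bG$ for every $\bb$ drawn from $\pi$, so $K_2=0$.

\emph{The orthogonal rows.} Put $\ell_j^\pm=\prod_{i\in\Omega_j}(1\pm\delta\xi_i)$ and $\ell_j=(\ell_j^++\ell_j^-)/2$. Under $\PP_0$ the $\ell_j$ are independent and nonnegative, with mean one. The density of $\bar\PP^\circ$ with respect to $\PP_0^\circ$ is the product over blocks $B$ of $L_B=m^{-1}\sum_{j\in B}\ell_j$. For $j\in B$ we have $\EE_0[L_B\mid\ell_j]=1+(\ell_j-1)/m$. Additivity and Jensen's inequality, applied conditionally on $\ell_j$, give
\begin{equation}\label{jensen}
K_1=\sum_B\frac1m\sum_{j\in B}\EE_0[\ell_j\log L_B]\le k\max_j\EE_0\Bigl[\ell_j\log\Bigl(1+\frac{\ell_j-1}m\Bigr)\Bigr].
\end{equation}

For $x\ge0$ and $0<s\le1$ we have $s\log(1+x)\le\log(1+x^s)\le x^s$. Hence the last logarithm in \eqref{jensen} is at most $(\ell_j/m)^{q-1}/(q-1)$. Convexity of $x^q$ gives $\EE_0\ell_j^q\le h_q(\delta)^{r_j}\le h_q(\delta)^{r^*}$, and \eqref{K1q} follows.

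The same logarithm is also at most $(\ell_j-1)/m$. Since
\[
\EE_0\ell_j^2=\tfrac12\{(1+\delta^2)^{r_j}+(1-\delta^2)^{r_j}\}\le\cosh(r^*\delta^2),
\]
we obtain \eqref{K1c}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In this proof and the next, $\tau=4\theta'(0)^2t$. For $0<\tau\le1$ define
\begin{equation}\label{q}
q=\min(2,\tau^{-1/2}),\qquad
\alpha^*=\frac1q+(q-1)\tau=\begin{cases}\frac12+\tau,&\tau\le\frac14,\\[2pt] 1-(1-\sqrt\tau)^2,&\tau\ge\frac14.\end{cases}
\end{equation}
Then $\rho(\alpha^*)=\tau$. Since $\rho$ is strictly increasing, $\alpha^*-\alpha$ has the sign of $\tau-\rho(\alpha)$.

Here $\tau<\rho(\alpha)\le1$, so $q>1$ and $\alpha^*<\alpha$. Apply Proposition~\ref{prop} with $m=\lfloor p/k\rfloor\sim p^\alpha$ and any $J$. As $A\to0$, we have $\delta\to0$ and $r^*\delta^2\sim2\tau\log p$. Also $\log h_q(\delta)\sim q(q-1)\delta^2/2$. Thus \eqref{K1q} and \eqref{K2} give
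\[
K_1\le p^{1-q\alpha+q(q-1)\tau+o(1)}=p^{q(\alpha^*-\alpha)+o(1)}\to0,\qquad K_2=O\Bigl(\frac{g\log p}{r^*p^\alpha}\Bigr)\to0 .
\]
Hence all tests are asymptotically powerless.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $P_{r,w}$ be the law of $r$ independent signs with mean $w/\sqrt r$, and let $U$ be their sum divided by $\sqrt r$. Under $P_{r,w}$ the variable $U$ has mean $w$ and variance at most one, and it is stochastically increasing in $w$.

\begin{lemma}\label{tail}
Let $r_*\gg\log p$, $\mu\sim\sqrt{2\tau\log p}$ and $u\sim\sqrt{2v\log p}$, where $0<\tau\le v$ are fixed. Then
\[
\inf_{r\ge r_*}P_{r,\mu}(U>u)\ge p^{-(\sqrt v-\sqrt\tau)^2+o(1)} .
\]
\end{lemma}

\begin{proof}
Put $w=u+\sqrt u$. Chebyshev's inequality gives $P_{r,w}(U>u)\ge1-1/u$. By \eqref{KL} and \eqref{coin}, for large $p$ and all $r\ge r_*$,
\[
\Bigl(1-\frac1u\Bigr)\log\frac1{P_{r,\mu}(U>u)}\le r\,d\Bigl(\frac w{\sqrt r},\frac\mu{\sqrt r}\Bigr)+\log2\le\frac{(w-\mu)^2}{2\{1-\max(w^2,\mu^2)/r_*\}}+\log2 .
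\]
The right side equals $\{(\sqrt v-\sqrt\tau)^2+o(1)\}\log p$.
\end{proof}

\emph{Type I error.} Each ratio in \eqref{HC} has mean zero and variance one under the null. By Chebyshev's inequality and a union bound, the type I error is at most $\sqrt{3\log p}/\log^2p\to0$.

\emph{Type II error.} Put $\mu=\sqrt{r_*}\,\psi(A)\sim\sqrt{2\tau\log p}$. Let $u=\lceil\sqrt{2v\log p}\,\rceil$, where $v\in(0,\frac32)$ is a constant chosen below. For large $p$ this $u$ belongs to the grid in \eqref{HC}. Set
\[
a=\inf_{r\ge r_*}P_{r,\mu}(U>u),\qquad b=2p^{-v}.
\]
We claim that it suffices to have
\begin{equation}\label{suff}
ka\gg\sqrt{pb}\,\log p\qquad\text{and}\qquad ka\gg1-a .
\end{equation}

To see this, let $\bb\in\Theta_k^A$ have support $S$, and put $a_j=\PP_\bb(|U_j|>u)$ and $M=\sum_{j\in S}a_j$. For $j\in S$ we have $|\EE_\bb U_j|\ge\mu$, so $a_j\ge a$ by symmetry and stochastic monotonicity. In particular $M\ge ka$. Hoeffding's inequality gives $\PP_0(|U_j|>u)\le b$ for all $j$. Since $k\le\sqrt p$ and $b\le1$ for large $p$, \eqref{suff} implies $a\gg\sqrt b\ge b$. The $U_j$ with $j\notin S$ have their null laws. Therefore, for large $p$ and all $\bb\in\Theta_k^A$,
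\[
\EE_\bb N(u)-\EE_0N(u)\ge M/2,\qquad\Var_0N(u)\le pb,\qquad\Var_\bb N(u)\le pb+(1-a)M .
\]
By \eqref{suff} we also have $(1+\varepsilon)\sqrt{pb}\,\log p\le M/4$ for large $p$. So the test can accept only if $N(u)\le\EE_\bb N(u)-M/4$. By Chebyshev's inequality this has probability at most
\[
\frac{16\,pb}{(ka)^2}+\frac{16(1-a)}{ka},
\]
which does not depend on $\bb$ and tends to zero. This proves the claim.

\emph{Choice of $v$.} Suppose first that $\tau\le1$. Take $q$ and $\alpha^*$ from \eqref{q}; now $\alpha^*>\alpha$. Let $v=q^2\tau\in[\tau,1]$. In both cases of \eqref{q},
\[
1-(q-1)^2\tau=\frac{1-v}2+\alpha^* .
\]
Lemma~\ref{tail} therefore gives $ka\ge p^{(1-v)/2+(\alpha^*-\alpha)+o(1)}$. Since $pb=2p^{1-v}$ and $v\le1$, both parts of \eqref{suff} hold.

If $\tau>1$, take $1<v<\min(\tau,\frac32)$. Then $\mu-u\to\infty$, so $a\to1$ by Chebyshev's inequality, while $\sqrt{pb}\,\log p\to0$. Again \eqref{suff} holds.\qed

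\subsection{Proof of Theorem~\ref{thm:small}}

Take $m=\lfloor p/(2k)\rfloor$ and choose $J$ among the zero columns of $\bG$, so that $K_2=0$. Since $h_2(\delta)=1+\delta^2\le2$, \eqref{K1q} with $q=2$ gives $K_1\le2^{r^*}k/m=O(2^{r^*}p^{1-2\alpha})\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:dense}}

For part 1, take $m=\lfloor p/k\rfloor$. We have $r^*\delta^2\le C^2r^*A^2\ll\sqrt p/k\le1$. Hence \eqref{K1c} and \eqref{K2} give
\[
K_1=O\Bigl(\frac{(kr^*A^2)^2}p\Bigr)\to0,\qquad K_2=O\Bigl(\frac{kr^*A^2}{\sqrt p}\Bigr)\to0 .
\]

For part 2, put $\delta_j=\psi(\beta_j)$ and $\eta_i=\xi_i-\delta_j$ for $i\in\Omega_j$. Using $\xi_i^2=1$, and summing over $\Omega_j$,
\[
U_j^2=1+(r_j-1)\delta_j^2+\frac{2(r_j-1)\delta_j}{r_j}\sum_i\eta_i+\frac2{r_j}\sum_{i<i'}\eta_i\eta_{i'} .
\]
The variables $\eta_i$ and $\eta_i\eta_{i'}$ are centered and uncorrelated, with variance at most one. So $\sum_jU_j^2$ has mean $p+D$ and variance at most $2p+4D$, where $D=\sum_j(r_j-1)\delta_j^2$. Under the null $D=0$. On $\Theta_k^A$ we have $D\ge D_0:=k(r_*-1)\psi(A)^2$, and $D_0\gg\sqrt p$ by \eqref{psi}. If $1\ll\lambda_p\ll D_0/\sqrt p$, Chebyshev's inequality bounds the risk for large $p$ by $\lambda_p^{-2}+8p/D_0^2+16/D_0$, which tends to zero.\qed

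\end{document}
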